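\documentclass[a4paper,UKenglish,autoref]{lipics-v2021}
\usepackage{xspace}
\nolinenumbers
\hideLIPIcs

\newcommand{\OPT}{\textsc{Opt}\xspace}
\newcommand{\ALG}{\textsc{Alg}\xspace}
\newcommand{\Mimic}{\textsc{Mimic}\xspace}
\newcommand{\Disc}{\textsc{Disc}\xspace}
\newcommand{\cost}{\textsc{cost}}
\newcommand{\val}{\textsc{val}}
\newcommand{\charge}{\textsc{charge}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbb{Z}}

\title{Traveling Repairperson and Unrelated Machines: A~Short Story About Average Completion Times}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Story About Average Completion Times}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Online algorithms}
\keywords{traveling repairperson, unrelated machines, competitive analysis}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the main theorem of Bienkowski, Kraska and Liu (ICALP
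2021) on the \emph{online} minimization of weighted completion times. The
theorem covers all resettable scheduling problems, and was originally obtained
by constructing a dual solution to a factor-revealing linear program.

Our proof consists of one telescoping inequality, used twice. Applied to the
phases of a single run of the algorithm, it bounds the time that jobs spend
inside the schedules that complete them. Applied to the phases of all possible
runs merged together, it bounds the expected time that they wait for these
schedules.

In particular, we recover the deterministic and randomized ratios of $4$ and
$1+2/\ln 3$ for traveling repairperson and dial-a-ride problems, and of $3$ and
$1+1/\ln 2$ for unrelated machines.
\end{abstract}


\section{Introduction}

In the traveling repairperson problem (TRP), a unit-speed server leaves the
origin of a metric space to visit weighted requests, which are released over
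time. In the \emph{dial-a-ride problem} (DARP), a request asks instead for an
object to be carried between two points; its variants differ in the number of
servers, their capacities, and whether an object may be put down on the way. In
scheduling on \emph{unrelated machines}, a job has a separate processing time on
each machine, and jobs may be subject to precedence constraints. In all three
problems, one pays the weighted sum of completion times.

\subparagraph{Online Algorithms.}

An online algorithm \ALG learns about a job only when it arrives. It is
$c$-competitive if $\E[\cost_\ALG(\I)] \leq c \cdot \cost_\OPT(\I)$ for every
input $\I$, where \OPT is an optimal offline solution and the expectation is
over the random choices of \ALG.

Bienkowski, Kraska and Liu~\cite{BKL21} handled all the problems above with one
routine, \Mimic. In this paper, we prove their guarantee, for the same algorithm
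and the same range of parameters, by an elementary argument of about one page.


\subsection{Previous Work}

The algorithms discussed here divide time into geometrically growing phases and
run one auxiliary schedule in each. Their randomized versions shift the phases
by a random offset. Running time is not restricted.

\subparagraph{Traveling Repairperson and Dial-a-Ride Problems.}

The study of the online TRP began with Feuerstein and Stougie~\cite{FS01}.
Krumke et al.~\cite{KPPS03} obtained the ratio $3+2\sqrt{2}$ in general metrics.
Hwang and Jaillet~\cite{HJ18} lowered it to $5.14$, using schedules that trade
completion times against penalties for omitted requests. \Mimic is a variant of
their algorithm. Its ratios are $4$ and, with randomization,
$1+2/\ln 3$~\cite{BKL21}.

\subparagraph{Machine Scheduling on Unrelated Machines.}

The framework of Hall et al.~\cite{HSSW97} gives the ratio~$4$, and its
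randomization by Chakrabarti et al.~\cite{CPSSSW96} gives $2/\ln 2$. For \Mimic,
these become $3$ and $1+1/\ln 2$~\cite{BKL21}.

\subparagraph{Analyses of MIMIC.}

The proof in~\cite{BKL21} classifies the jobs of each schedule by when it
completes them and by whether an earlier schedule already did. The resulting
relations form a linear program. Its dual has seven families of variables and
eight families of constraints, and a feasible solution is written down and
verified case by case.

Recently, Maharjan and Sharma~\cite{MS26} gave a deterministic
$3.877$-competitive algorithm for the TRP and the uncapacitated DARP, by
allowing schedules to be interrupted. Their analysis needs no linear program. It
assigns virtual costs to jobs and pays for them with telescoping increments of
an optimal capped cost. Without interruptions, it recovers the ratio $4$. That
work treats deterministic algorithms only. For the full theorem
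of~\cite{BKL21}, and for the randomized ratios, we know of no proof other than
the original one.


\subsection{Resettable Scheduling}
\label{sec:resettable}

We recall the model of~\cite{BKL21}. An input $\I$ is a finite set of jobs, each
with an arrival time and a weight $w(r) \geq 0$. We write $\I_\tau$ for the jobs
that arrive by time $\tau$, and $w(R)$ for the total weight of a set $R$. Jobs
are processed by an \emph{executor}, which starts in its \emph{initial state}.
If \ALG completes each job $r$ at time $s_\ALG(r)$, then
$\cost_\ALG(\I) = \sum_{r \in \I} w(r) \cdot s_\ALG(r)$.

A \emph{$\tau$-schedule} $A$ is a feasible plan for the executor in the interval
$[0,\tau)$. It completes a set $R(A) \subseteq \I_\tau$, each job $r \in R(A)$
at a time $s_A(r) < \tau$, and leaves the other jobs untouched. For
$\gamma \geq 0$, a problem is \emph{$\gamma$-resettable} if it has the following
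properties.

\begin{description}
\item[Delayed execution.] An executor that is in the initial state at time
$t \geq \tau$ can run any $\tau$-schedule $A$ during $[t,t+\tau)$. Each job
$r \in R(A)$ that is still pending is then completed at time $t+s_A(r)$.

\item[Resetting executor.] After such a run, the executor can be brought back to
the initial state in time $\gamma \cdot \tau$.

\item[Learning minimum.] The earliest time $\min(\I)$ at which any job can be
completed is positive, and an online algorithm knows it by time $\min(\I)$.
\end{description}

Two operations on schedules are taken for granted in~\cite[Section~4]{BKL21},
and we make them explicit. First, a $\tau$-schedule can be \emph{cut} at any
time $\sigma \leq \tau$. This gives a $\sigma$-schedule that retains exactly the
jobs completed before $\sigma$, with unchanged completion times. Second, \OPT
\emph{padded} with idle time is a $\tau$-schedule for every sufficiently large
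$\tau$.

\subparagraph{Examples.}

Machine scheduling is $0$-resettable, as there is no state to restore. The TRP
and DARP variants are $1$-resettable, as the servers can retrace their paths. In
each case, we cut a schedule by stopping it and omitting all work on the jobs
unfinished at that time.


\subsection{Our Contribution}

We give a new proof of the main theorem of~\cite{BKL21}, restated as
\autoref{thm:main}. It implies that every $\gamma$-resettable problem admits a
deterministic ratio of $3+\gamma$ and a randomized ratio of
$1+(1+\gamma)/\ln(2+\gamma)$. The entire argument is in Sections~\ref{sec:charge}
and~\ref{sec:proof}, and it relies on no earlier result.

\subparagraph{Challenges and Techniques.}

We split the completion time of a job into \emph{waiting}, which lasts until the
first schedule containing the job starts, and \emph{execution}, which is its
completion time within that schedule. Such a split is standard; see,
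e.g.,~\cite{KLSSV18}. To bound both parts, we associate a \emph{charge} of each
job with any increasing sequence of times, and show that the weighted sum of
charges is at most the optimal cost (\autoref{lem:charge}).

This lemma has two predecessors. The comparison of a schedule with a cut of a
longer one is from~\cite[Section~4]{BKL21}. The telescoping of capped costs
appears in~\cite{MS26}: if we stopped charging a job after the first schedule
that completes it, our charge would be the virtual cost used there. However,
comparing a completion time with its virtual cost loses a factor of up to
$3+\gamma$ whatever the offset, which shows no gain from randomization.

Our new step is to keep charging a job through \emph{all} schedules of a
sequence, and to use different sequences for the two parts. Execution is charged
along the actual run. Waiting is charged along the union of all possible runs, a
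sequence that the algorithm never follows. There, each run uses its own terms of
the charge, so it does not matter how the job sets of different schedules
overlap.


\section{Deterministic and Randomized Algorithms: Routine MIMIC}

The algorithms in this section and the next are those of~\cite{BKL21}.

\subparagraph{Auxiliary Schedules.}

The value of a $\tau$-schedule $A$ is
\[
  \textstyle
  \val_\tau(A) = \sum_{r \in R(A)} w(r) \cdot s_A(r)
    + \tau \cdot w(\I_\tau \setminus R(A)).
\]
We denote by $S_\tau$ a $\tau$-schedule of minimum value, chosen by a fixed
rule. It depends only on~$\I_\tau$, so it is available online at time $\tau$.

\subparagraph{Routine MIMIC.}

Let $\alpha = 2+\gamma$. For an offset $\omega \in (-1,0]$, let
\[
  \tau_k = \min(\I) \cdot \alpha^{k+\omega} \qquad \text{for } k \in \Z.
\]
Then $\tau_0 \leq \min(\I) < \tau_1$. The routine $\Mimic(\gamma,\omega)$ is
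idle until $\tau_1$. At each time $\tau_k$ with $k \geq 1$, it starts
$S_{\tau_k}$, skipping the jobs that are already done, and then resets the
executor. This takes time $(1+\gamma) \cdot \tau_k$, so it ends at $\tau_{k+1}$.
The times $\tau_k$ with $k \leq 0$ serve only the analysis.

The deterministic algorithm uses $\omega = 0$, and the randomized one draws
$\omega$ uniformly from~$(-1,0]$.


\section{Intermediate Algorithm DISC}

Both algorithms are analyzed through a third one. For an integer $M \geq 1$ and
$\beta \in (0,1/M]$, the algorithm $\Disc(\gamma,M,\beta)$ draws $m$ uniformly
from $\{0,\dots,M-1\}$ and runs $\Mimic(\gamma,\omega)$ with
$\omega = -1+m/M+\beta$.

\begin{theorem}[Bienkowski, Kraska and Liu~\cite{BKL21}]
\label{thm:main}
Let $\gamma \geq 0$, let $M \geq 1$ be an integer, and let $\beta \in (0,1/M]$.
On every input $\I$ of a $\gamma$-resettable problem, $\Disc(\gamma,M,\beta)$
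satisfies
\[
  \E[\cost_\Disc(\I)] \leq
  \Bigl( 1 + \frac{1}{M} \sum_{j=1}^M (2+\gamma)^{j/M} \Bigr)
  \cdot \cost_\OPT(\I).
\]
\end{theorem}

Before proving the theorem, we derive its consequence for \Mimic, in the same
way as~\cite{BKL21}.

\begin{corollary}
The deterministic algorithm is $(3+\gamma)$-competitive, and the randomized one
is $(1+(1+\gamma)/\ln(2+\gamma))$-competitive.
\end{corollary}

\begin{proof}
The first claim is the case $M = \beta = 1$. For the second, fix any $M$. A
uniform $\omega \in (-1,0]$ can be generated as $-1+m/M+\beta$, where
$m \in \{0,\dots,M-1\}$ and $\beta \in (0,1/M]$ are uniform and independent.
Conditioning on $\beta$, we see that the bound of \autoref{thm:main} holds for
the randomized algorithm. As $M \to \infty$, the factor in this bound tends to
$1+\int_0^1 \alpha^x \, dx = 1+(\alpha-1)/\ln\alpha$.
\end{proof}


\section{Structural Property of Auxiliary Schedules}
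\label{sec:charge}

Fix an input $\I$. A $\tau$-schedule $A$ \emph{misses} the jobs of
$\I \setminus R(A)$, including those that arrive after $\tau$. We set
$s_A(r) = \tau$ for every missed job. Then
\[
  \textstyle
  \sum_{r \in \I} w(r) \cdot s_A(r)
    = \val_\tau(A) + \tau \cdot w(\I \setminus \I_\tau).
\]
The last term does not depend on $A$, so $S_\tau$ also minimizes the left-hand
side. We abbreviate $s_{S_\tau}(r)$ to $s_\tau(r)$, and denote this minimum by
$f(\tau) = \sum_{r \in \I} w(r) \cdot s_\tau(r)$.

Let $x^+ = \max\{x,0\}$. For an increasing sequence $t = (t_k)_{k \in \Z}$ of
positive times, we define
\[
  \charge_t(r) = \sum_{k \in \Z} \bigl( s_{t_k}(r) - t_{k-1} \bigr)^+ .
\]
Thus, the $k$-th term is the length of the part of $[t_{k-1},t_k)$ during which
$r$ is unfinished in $S_{t_k}$. If $S_{t_k}$ misses $r$, this term equals
$t_k - t_{k-1}$.

\begin{lemma}
\label{lem:charge}
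For every such sequence $t$, it holds that
$\sum_{r \in \I} w(r) \cdot \charge_t(r) \leq \cost_\OPT(\I)$.
\end{lemma}

\begin{proof}
Cutting a $\tau$-schedule $A$ at time $\sigma \leq \tau$ replaces each $s_A(r)$
by $\min\{s_A(r),\sigma\}$. By the minimality of $f(\sigma)$,
\[
  \textstyle f(\sigma) \leq \sum_{r \in \I} w(r) \cdot \min\{s_A(r),\sigma\}.
\]
Taking the padded \OPT as $A$ shows that
$0 \leq f(\sigma) \leq \cost_\OPT(\I)$ for all $\sigma$. Taking $A = S_{t_k}$
and $\sigma = t_{k-1}$, and using $(x-\sigma)^+ = x - \min\{x,\sigma\}$, we get
\[
  \textstyle
  \sum_{r \in \I} w(r) \cdot \bigl( s_{t_k}(r) - t_{k-1} \bigr)^+
    \leq f(t_k) - f(t_{k-1}).
\]
Over any range $a < k \leq b$, the right-hand sides add up to
$f(t_b) - f(t_a) \leq \cost_\OPT(\I)$. It remains to let $a \to -\infty$ and
$b \to \infty$.
\end{proof}


\section{Competitive Ratio of DISC}
\label{sec:proof}

Let $\delta = \alpha^{1/M}$ and $\Delta = \sum_{j=1}^M \delta^j$, so that the
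ratio to be proved is $1+\Delta/M$. We define the sequence $\eta$ by
$\eta_q = \min(\I) \cdot \alpha^{\beta-1} \cdot \delta^q$ for $q \in \Z$. When
\Disc draws $m$, it uses the times $\tau_k = \eta_{m+kM}$; we call this
subsequence $\tau^{(m)}$. As $\eta$ is geometric,
\begin{equation}
\label{eq:length}
  \eta_{q+M} - \eta_q
  = \sum_{j=1}^M (\eta_{q+j} - \eta_{q+j-1})
  = \Delta \cdot (\eta_q - \eta_{q-1}).
\end{equation}

\begin{proof}[Proof of \autoref{thm:main}]
Fix $m$ and a job $r$ with $w(r) > 0$; the other jobs cost nothing. For
$k \leq 0$, the schedule $S_{\tau_k}$ misses $r$, because
$\tau_k \leq \min(\I)$. It cannot miss $r$ for all $k$, as then
$\charge_{\tau^{(m)}}(r)$ would be infinite, contrary to \autoref{lem:charge}.
Let $\ell \geq 1$ be the first index such that $S_{\tau_\ell}$ completes~$r$. By
delayed execution,
\[
  s_\Disc(r) \leq \tau_\ell + s_{\tau_\ell}(r).
\]

\emph{Execution.} The schedules $S_{\tau_k}$ with $k < \ell$ miss $r$, so their
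terms in $\charge_{\tau^{(m)}}(r)$ add up to
$\sum_{k < \ell} (\tau_k - \tau_{k-1}) = \tau_{\ell-1}$. Therefore,
\begin{equation}
\label{eq:execution}
  s_{\tau_\ell}(r)
  \leq \tau_{\ell-1} + \bigl( s_{\tau_\ell}(r) - \tau_{\ell-1} \bigr)^+
  \leq \charge_{\tau^{(m)}}(r).
\end{equation}

\emph{Waiting.} For $k < \ell$ and $q = m+kM$, the schedule
$S_{\eta_q} = S_{\tau_k}$ misses $r$, that is, $s_{\eta_q}(r) = \eta_q$.
By~\eqref{eq:length}, we have
$\tau_{k+1} - \tau_k = \Delta \cdot (s_{\eta_q}(r) - \eta_{q-1})^+$, and hence
\begin{equation}
\label{eq:waiting}
  \tau_\ell = \sum_{k < \ell} (\tau_{k+1} - \tau_k)
  \leq \Delta \cdot \sum_{q \,\equiv\, m \;(\mathrm{mod}\; M)}
    \bigl( s_{\eta_q}(r) - \eta_{q-1} \bigr)^+ .
\end{equation}

We now add \eqref{eq:execution} and \eqref{eq:waiting} and average over $m$.
Every integer $q$ occurs in \eqref{eq:waiting} for exactly one $m$, so
\[
  \E[s_\Disc(r)] \leq
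  \frac{1}{M} \sum_{m=0}^{M-1} \charge_{\tau^{(m)}}(r)
  + \frac{\Delta}{M} \cdot \charge_\eta(r).
\]
We multiply by $w(r)$, sum over jobs, and apply \autoref{lem:charge} to each
$\tau^{(m)}$ and to $\eta$. This yields
$\E[\cost_\Disc(\I)] \leq (1+\Delta/M) \cdot \cost_\OPT(\I)$.
\end{proof}


\section{Tightness of the Analysis}

Neither \eqref{eq:execution} nor \eqref{eq:waiting} can be improved, as a
one-job instance like that of~\cite[Section~6]{BKL21} shows. Let
$\beta = 1/M$, and let the only job have weight $1$, arrive at time $0$, and
need one unit of time. Then $\min(\I) = \cost_\OPT(\I) = 1$. Having drawn $m$,
\Disc waits until $\tau_1 = \delta^{m+1}$ and completes the job one unit later.
Its expected waiting time is $\Delta/M$ and its execution time is~$1$, which are
exactly the two terms of the bound.


\end{document}
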